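\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ind}{\mathbf{1}}

\title[Sharp conditions for local degree distributions]{Sharp Conditions for Local Degree Distributions in Evolving Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Scale free, random graphs, martingales, regular variation, strong law of large numbers}
\subjclass[2020]{60G42, 05C80, 60F15}

\begin{document}

\begin{abstract}
Backhausz and M\'ori gave sufficient conditions for a growing set of selected vertices in a random graph to have an asymptotic degree distribution. We remove the three exponential tail assumptions of their theorem and prove its converse. We find the optimal moment condition and the optimal pathwise bound on the number of new edges for almost sure convergence, a necessary and sufficient condition for convergence in probability, and the exact moment conditions behind their power law.
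\end{abstract}
\maketitle

\section{Introduction}

In many models of growing networks the proportion of vertices of degree $d$ converges to a limit $c_d\sim Kd^{-\gamma}$ \cite{BA}. A small part of the network, such as a fixed level of a tree, may follow a different law. Backhausz and M\'ori \cite{BM} explained this by a general theorem. If the size of the selected set is regularly varying with exponent $\al>0$, and nine further conditions hold, then the degree distribution within the set converges almost surely, and its limit satisfies $x_d\sim Ld^{-\al(\gamma-1)-1}$. Three of the conditions ask for exponential tails. They concern the initial degrees of all vertices, the initial degrees of the selected ones, and the number of vertices of a given degree that receive an edge in one step.

Examples and counterexamples related to these conditions are the subject of \cite{B}. A case with $\al=0$, the fixed levels of the uniform recursive tree, is studied in \cite{BM2}; there no limit distribution exists.

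In this paper we determine what is really needed. With no tail assumption on the initial degrees, we show that regular growth is necessary as well as sufficient, apart from a degenerate case. We also describe the local degrees when the selected set has no regularity at all. If vertices of equal degree are treated exchangeably, the number of new edges need not be restricted. In general it must be: for a set of size $n^\al$, $\al<1$, the right moment is exactly $1/\al$, and the right pathwise bound on the proportion of vertices affected in one step is exactly $o(1/\log\log n)$. Finally, we find the moment conditions under which the above power law holds, and the exponent that replaces it for heavy tailed initial degrees. This exponent can exceed $\gamma$.

The model, the limiting recursion, and the idea of reading off the attachment rates from the global degree distribution are from \cite{BM}. We work with the observed attachment frequencies instead of their conditional expectations. This reduces the problem to a deterministic stability estimate and a law of large numbers for a martingale. The two thresholds are analogues of the Marcinkiewicz--Zygmund law and of Prokhorov's strong law \cite{P}. Pure birth processes, which appear in Theorem \ref{t2}, are a familiar tool for particular models \cite{DM,RTV}. The competition between initial degrees and preferential attachment, seen in Theorem \ref{t5}, was found for the whole graph in \cite{DEHH}.

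Section 2 contains the conditions and the results. Sections 3 and 4 provide tools on martingales and on sequences. The proofs are in Section 5, except for the counterexamples, which are constructed in Section 6.

\section{Main results}

Let $G_n=(V_n,E_n)$, $n\ge0$, be random simple graphs adapted to a filtration $(\F_n)$, where $G_0$ is a fixed finite graph. We get $G_n$ from $G_{n-1}$ by adding a vertex $v_n$ and joining it to at least $m$ old vertices, where $m\ge0$ is fixed. Degrees are always counted in the whole graph, and $d$ ranges over the integers $d\ge m$.

Let $X[n,d]$ be the number of vertices of degree $d$ in $G_n$, and let $Y[n,d]$ be the number of these that are joined to $v_{n+1}$. Let $I[n,d]$ be the indicator of $\deg_n(v_n)=d$. For a probability distribution $(u_d)$ we write $\bar u_d=\sum_{j>d}u_j$. An eventually positive sequence $(a_n)$ is \emph{regularly varying} with exponent $\mu$ if $a_{[\theta n]}/a_n\to\theta^\mu$ for all $\theta>0$, and \emph{slowly varying} if $\mu=0$.

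\subsection{Conditions on the graph model}

\begin{condition}\label{c1}
For every $d$, $X[n,d]/n\to c_d>0$ a.s., where $(c_d)$ is a probability distribution.
\end{condition}

\begin{condition}\label{c2}
Given $\F_n$, vertices of equal degree in $G_n$ have equal probabilities of being joined to $v_{n+1}$.
\end{condition}

\begin{condition}\label{c3}
For every $d$, $\frac1n\sum_{i=1}^nI[i,d]$ converges a.s.\ to a constant $p_d$.
\end{condition}

Put
\[
k_d=\sum_{j=m}^d(p_j-c_j),\qquad t_d=\frac{k_d}{c_d}.
\]
Lemma \ref{l1} will show that $k_d\ge0$. Hence $(p_d)$ is a probability distribution, and $k_d=\bar c_d-\bar p_d$.

\subsection{Conditions on the set of selected vertices}

\begin{condition}\label{c4}
The set $S_n\subseteq V_n$ is $\F_n$-measurable, $S_n\subseteq S_{n+1}$, and $|S_n|\to\infty$ a.s.
\end{condition}

Unlike in \cite{BM}, a vertex may be selected long after its birth. Let $\tau_v$ be the time when $v$ is selected, and let $D_v$ be its degree at that time. Put
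\[
s_n=\max(1,|S_n|),\qquad N[n,d]=|\{v\in S_n:D_v=d\}|.
\]
Define $X^*[n,d]$ and $Y^*[n,d]$ like $X[n,d]$ and $Y[n,d]$, counting only vertices of $S_n$. The relative size of a step is
\[
\xi[n,d]=\frac{Y[n,d]}{n}+\frac{Y^*[n,d]}{s_n}.
\]

\begin{condition}\label{c5}
For every $d$ at least one of the following holds.
\begin{itemize}
\item[a)] $\xi[n,d]\log\log s_n\to0$ a.s.
\item[b)] $\sum_n\xi[n,d]^r<\infty$ a.s.\ for some $r>0$.
\item[c)] For every $n$, given $\F_n$ and $Y[n,d]$, the vertices of degree $d$ in $G_n$ that are joined to $v_{n+1}$ form a uniformly distributed subset of that size.
\end{itemize}
\end{condition}

Alternative c) holds whenever the attachment rule is invariant under permutations of vertices of equal degree. This is the case in all models of \cite[Section 6]{BM}.

\subsection{Description of the local degree distribution}

Consider the following three events. The limits and the exponent in them may be random.
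\begin{itemize}
\item[(Q)] $N[n,d]/s_n\to q_d$ for every $d$, and $\sum q_d=1$.
\item[(R)] $(s_n)$ is regularly varying with an exponent $\al>0$.
\item[(L)] $X^*[n,d]/s_n\to x_d$ for every $d$, and $\sum x_d=1$.
\end{itemize}
In (R) necessarily $\al\le1$, since $s_n=O(n)$.

\begin{theorem}\label{t1}
Under Conditions \ref{c1}--\ref{c5} the following implications hold with probability $1$.
\begin{itemize}
\item[a)] {\rm(Q)} and {\rm(R)} imply {\rm(L)}, and
\begin{equation}\label{rec}
x_m=\frac{\al q_m}{\al+t_m},\qquad x_d=\frac{t_{d-1}x_{d-1}+\al q_d}{\al+t_d}\quad(d>m).
\end{equation}
\item[b)] {\rm(L)} and {\rm(R)} imply {\rm(Q)}.
\item[c)] {\rm(L)} and {\rm(Q)} imply {\rm(R)}, unless $k_dx_d=0$ for all $d$.
\end{itemize}
\end{theorem}

The exception in c) is needed: if the selected vertices never receive edges, then (L) and (Q) coincide, however $s_n$ grows.

The next theorem assumes neither (Q) nor (R). Let $P_u(j,d)$ be the transition function of the pure birth process with rates $(t_d)$, and set $P_u(j,d)=0$ for $j<m$.

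\begin{theorem}\label{t2}
Suppose Conditions \ref{c1}--\ref{c5} hold and all $k_d$ are positive. Then a.s., for every $d$,
\begin{equation}\label{track}
X^*[n,d]=\sum_{v\in S_n\setminus S_0}P_{\log(n/\tau_v)}(D_v,d)+o(s_n).
\end{equation}
Almost surely on {\rm(Q)}, all the limits $\lim_nX^*[n,d]/s_n$ exist if and only if $(s_n)$ is regularly varying with an exponent $\al\in[0,1]$. They all vanish if and only if $\al=0$.
\end{theorem}

Now we drop Condition \ref{c5}.

\begin{theorem}\label{t3}
Suppose Conditions \ref{c1}--\ref{c4} hold, and {\rm(Q)} and {\rm(R)} hold a.s. Then $X^*[n,d]/s_n$ converges in probability for every $d$ if and only if
\begin{equation}\label{neg}
\frac1{s_n}\max_{i<n}Y^*[i,d]\to0\quad\text{in probability for every }d.
\end{equation}
In that case the limits are given by \eqref{rec}.
\end{theorem}

For $0<\al<1$ let $\mathcal M_\al$ be the class of models that satisfy Conditions \ref{c1}--\ref{c4} and in which (Q) and $s_n\sim n^\al$ hold a.s.

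\begin{theorem}\label{t4}
Let $0<\al<1$.
\begin{itemize}
\item[a)] Let $Z\ge1$ be a random variable. Consider the models in $\mathcal M_\al$ with
\[
\Prob(Y[n,d]\ge l\mid\F_n)\le\Prob(Z\ge l)\quad\text{for all }n,d,l.
\]
Then {\rm(L)} holds a.s.\ in all of them if and only if $EZ^{1/\al}<\infty$.
\item[b)] Let $(\e_n)$ be nonincreasing, $n^{-\al}\le\e_n\le1$. Consider the models in $\mathcal M_\al$ with $\xi[n,d]=O(\e_n)$ a.s.\ for every $d$. Then {\rm(L)} holds a.s.\ in all of them if and only if $\e_n\log\log n\to0$.
\end{itemize}
\end{theorem}

The counterexamples satisfy every assumption of \cite{BM} other than the exponential bound on $Y[n,d]$. Our last theorem concerns the tail of the limit.

\begin{theorem}\label{t5}
Suppose Conditions \ref{c1} and \ref{c3} hold and $c_d\sim Kd^{-\gamma}$, $K>0$. Define $(x_d)$ by \eqref{rec}, where $0<\al\le1$ and $(q_d)$ is a probability distribution. Assume that there is an $i$ such that $q_i>0$ and $k_d>0$ for all $d\ge i$.
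\begin{itemize}
\item[a)] Any two of the following statements imply the third.
\begin{itemize}
\item[(i)] $\sum d^{\gamma-1}p_d<\infty$.
\item[(ii)] $\sum d^{\al(\gamma-1)}q_d<\infty$.
\item[(iii)] $x_d\sim Ld^{-\al(\gamma-1)-1}$ for some $0<L<\infty$.
\end{itemize}
\item[b)] Let $\bar p_d/\bar c_d\to\rho<1$, and put $\beta=\al(\gamma-1)/(1-\rho)$. If $(q_d)$ has a finite moment of order greater than $\beta$, then $(x_d)$ is regularly varying with exponent $-1-\beta$. If $(\bar q_d)$ is regularly varying with exponent $-\sigma<0$, then $(x_d)$ is regularly varying with exponent $-1-\min(\beta,\sigma)$.
\item[c)] If $\bar p_d/\bar c_d\to1$ and $(\bar q_d)$ is regularly varying with exponent $-\sigma<0$, then $\bar x_d\sim\bar q_d$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorems \ref{t1}a) and \ref{t5}a) contain \cite[Theorem 1]{BM}. Indeed, our Conditions \ref{c1}--\ref{c4}, property {\rm(R)}, and the positivity of all $k_d$ are assumed there. Their Condition 5 gives $Y[n,d]=O(\log n)$ by the Borel--Cantelli lemma, hence our Condition \ref{c5}a). Their Condition 10 gives {\rm(Q)} by L\'evy's lemma, recalled below. Exponential decay of $(p_d)$ and $(q_d)$ gives {\rm(i)} and {\rm(ii)}.
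\end{remark}

\section{Martingales}

We use two standard facts \cite[Section VII-2]{N}. The first is L\'evy's lemma: for events $H_n\in\F_{n+1}$, the series $\sum\ind_{H_n}$ and $\sum\Prob(H_n\mid\F_n)$ a.s.\ converge or diverge together, and in the latter case their partial sums are asymptotically equal. The second is that a square integrable martingale $M_n$ a.s.\ converges where $\langle M\rangle_\infty<\infty$, and is $o(\langle M\rangle_n)$ elsewhere.

We also need a strong law with random normalization. The exponential estimate in its first case is classical, cf.\ \cite{F}.

\begin{prop}\label{p1}
Let $1\le s_n\uparrow\infty$ be adapted, and let $\eta_n$ be integrable and $\F_{n+1}$-measurable with $0\le\eta_n\le s_n$. Put
\[
B_n=\sum_{i<n}\eta_i,\qquad A_n=\sum_{i<n}E(\eta_i\mid\F_i).
\]
Suppose that a) $\eta_n=o(s_n/\log\log s_n)$ a.s., or b) $\sum(\eta_n/s_n)^r<\infty$ a.s.\ for some $r>0$. Then $B_n-A_n=o(A_n+s_n)$ a.s.
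\end{prop}

\begin{proof}
Fix $0<\lambda<1$. It is enough to show that a.s.
\begin{equation}\label{goal}
|B_n-A_n|\le\lambda A_n+2\lambda s_n+o(s_n).
\end{equation}

a) Let $\phi(s)=\log\log(s+16)$. The function $b(s)=\lambda^2s/(2\phi(s))$ is increasing. Only finitely many of the events $\eta_i>b(s_i)$ occur, so by L\'evy's lemma
\[
\sum_i s_i^{-1}E\bigl(\eta_i\ind\{\eta_i>b(s_i)\}\mid\F_i\bigr)<\infty.
\]
By Kronecker's lemma, replacing $\eta_i$ with $\eta_i\ind\{\eta_i\le b(s_i)\}$ changes $A_n$ and $B_n$ by $o(s_n)$. Thus we may assume $\eta_i\le b(s_i)$.

Let $A_n^j$ and $B_n^j$ be formed from the variables $\eta_i\ind\{s_i\le2^j\}$, which are bounded by $b(2^j)$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the two sequences
\[
\exp\Bigl(\frac{\pm\lambda(B^j_n-A^j_n)-\lambda^2A^j_n}{b(2^j)}\Bigr)
\]
are supermartingales. Hence the event
\begin{equation}\label{bad}
\sup_n\bigl(|B^j_n-A^j_n|-\lambda A^j_n\bigr)>\lambda2^j
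\end{equation}
has probability at most $2e^{-2\phi(2^j)}=O(j^{-2})$, and it occurs for finitely many $j$ only. If $2^{j-1}<s_n\le2^j$, then $A_n^j=A_n$ and $B_n^j=B_n$. This gives \eqref{goal}.

b) We may assume $r\ge3$. Multiply $\eta_i$ by the $\F_i$-measurable indicator of $\sum_{k<i}(\eta_k/s_k)^r\le K$. With probability tending to $1$ as $K\to\infty$, this changes no term. So we may also assume $E\sum(\eta_i/s_i)^r<\infty$.

Taylor's formula gives, for real $x$ and $z$,
\begin{align*}
(x+z)_+^r&\le x_+^r+rx_+^{r-1}z+r^2(x_++|z|)^{r-2}z^2\\
&\le x_+^r+x_+^{r-1}(rz+\lambda|z|)+C|z|^r
\end{align*}
with $C=C(r,\lambda)$. For the second line, distinguish $|z|\le\delta x_+$ from $|z|>\delta x_+$, where $\delta=\lambda r^{-2}2^{-r}$.

Take $z=\pm(\eta_i-a)-\lambda a$ with $a=E(\eta_i\mid\F_i)$. Then
\[
E(z\mid\F_i)=-\lambda a,\quad E(|z|\mid\F_i)\le3a,\quad E(|z|^r\mid\F_i)\le3^rE(\eta_i^r\mid\F_i).
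\]
Thus $E(rz+\lambda|z|\mid\F_i)\le0$. Consequently the conditional mean of the $i$th increment of $(\pm(B^j_n-A^j_n)-\lambda A_n^j)_+^r$ is at most $3^rC\,E(\eta_i^r\mid\F_i)\ind\{s_i\le2^j\}$. By optional stopping, \eqref{bad} has probability at most
\[
2\cdot3^rC(\lambda2^j)^{-r}E\sum_i\eta_i^r\ind\{s_i\le2^j\}.
\]
The sum over $j$ is at most a constant times $E\sum(\eta_i/s_i)^r$. We conclude as in a).
\end{proof}

\section{Regularly varying sequences and linear recursions}

The first proposition is a form of Karamata's theorem; see \cite[Proposition 5]{BM} or \cite[Sections 1.5--1.6]{BGT}.

\begin{prop}\label{p2}
Let $(u_n)$ and $(B_n)$ be regularly varying with exponents $\delta$ and $\mu>0$, where $\mu+\delta>0$. If $b_i\ge0$ and $\sum_{i<n}b_i=(C+o(1))B_n$ with $C\ge0$, then
\[
\sum_{i<n}u_ib_i=\Bigl(\frac{C\mu}{\mu+\delta}+o(1)\Bigr)u_nB_n.
\]
\end{prop}

Write $\|f\|_n=\max_{0\le i\le n}|f_i|$.

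\begin{prop}\label{p3}
Let $0\le y[n,d]\le1$, and suppose that real numbers $e[n,d]$ and $R[n,d]$ satisfy
\[
\sum_{j=m}^de[n,j]+\sum_{i<n}y[i,d]\,e[i,d]=R[n,d]\qquad(n\ge0,\ d\ge m).
\]
Then $|e[n,d]|\le4\sum_{j=m}^d\|R[\cdot,j]\|_n$.
\end{prop}

\begin{proof}
Put $f[n,d]=\sum_{j=m}^de[n,j]$, so that $f[n,m-1]=0$. Fix $d$ and let $g_n=f[n,d]-R[n,d]$. Then $g_0=0$ and
\[
g_{n+1}=(1-y[n,d])g_n+y[n,d]\bigl(f[n,d-1]-R[n,d]\bigr).
\]
This is a convex combination, so $\|g\|_n\le\|f[\cdot,d-1]\|_n+\|R[\cdot,d]\|_n$. By induction, $\|f[\cdot,d]\|_n\le2\sum_{j=m}^d\|R[\cdot,j]\|_n$. Finally, $e[n,d]=f[n,d]-f[n,d-1]$.
\end{proof}

\begin{prop}\label{p4}
Let $(u_d)$ and $(z_d)$ be probability distributions with $u_d\sim Kd^{-g-1}$, where $K,g>0$, and $\bar z_d<\bar u_d$ for $d\ge d_0$. Then
\[
\sum_{j=d_0}^d\frac{u_j}{\bar u_j-\bar z_j}-g\log d
\]
has a finite limit if and only if $\sum d^gz_d<\infty$.
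\end{prop}

\begin{proof}
We have $\bar u_j\sim Kj^{-g}/g$ and $u_j/\bar u_j=\log(\bar u_{j-1}/\bar u_j)+O(j^{-2})$. Hence $\sum_{j=d_0}^du_j/\bar u_j-g\log d$ converges. What remains is the nonnegative series
\[
\sum_j\frac{u_j\bar z_j}{\bar u_j^2}\cdot\frac1{1-\bar z_j/\bar u_j},
\]
in which $u_j/\bar u_j^2$ is of exact order $j^{g-1}$. If this series converges, then $\sum j^{g-1}\bar z_j<\infty$, which is equivalent to $\sum j^gz_j<\infty$. Conversely, that moment condition also gives $\bar z_j=o(\bar u_j)$, so the series converges.
\end{proof}

\section{Proofs}

Put $y[n,d]=Y[n,d]/X[n,d]$, with $0/0=0$, and
\[
M[n,d]=\sum_{i<n}\bigl(Y^*[i,d]-y[i,d]X^*[i,d]\bigr).
\]
By Condition \ref{c2} this is a martingale with respect to $(\F_n)$.

A vertex $v\in S_n$ with $m\le D_v\le d$ either still has degree at most $d$, or has passed from $d$ to $d+1$ exactly once since its selection. Only vertices of $V_0$ can have $D_v<m$. Therefore
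\begin{equation}\label{bal0}
\sum_{j=m}^dX^*[n,j]+\sum_{i<n}Y^*[i,d]=\sum_{j=m}^dN[n,j]+O(1),
\end{equation}
that is,
\begin{equation}\label{bal}
\sum_{j=m}^dX^*[n,j]+\sum_{i<n}y[i,d]X^*[i,d]=\sum_{j=m}^dN[n,j]-M[n,d]+O(1).
\end{equation}
For the same reason $\sum_{i<n}Y^*[i,d]\le s_n$. For the whole graph \eqref{bal0} reads
\begin{equation}\label{glob}
\sum_{j=m}^dX[n,j]+\sum_{i<n}Y[i,d]=\sum_{j=m}^d\sum_{i=1}^nI[i,j]+O(1).
\end{equation}

Next we solve \eqref{rec}. With $\kappa_d=\sum_{j=m}^d(q_j-x_j)$, summation shows that \eqref{rec} is equivalent to
\begin{equation}\label{flux}
t_dx_d=\al\kappa_d\qquad(d\ge m).
\end{equation}
Hence $\kappa_d=\frac{t_d}{\al+t_d}(\kappa_{d-1}+q_d)$, and
\begin{equation}\label{sol}
\kappa_d=\sum_{i=m}^dq_i\prod_{j=i}^d\frac{t_j}{\al+t_j}.
\end{equation}
Since $t_j\le\bar c_j/c_j$ and $0<\al\le1$, Bernoulli's inequality gives $t_j/(\al+t_j)\le(\bar c_j/\bar c_{j-1})^\al$. So each product in \eqref{sol} tends to $0$ as $d\to\infty$, and $\kappa_d\to0$ by dominated convergence. Thus the solution of \eqref{rec} is a probability distribution, and $\kappa_d=\bar x_d-\bar q_d$.

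We use three lemmas, whose proofs are at the end of the section.

\begin{lemma}\label{l1}
Under Conditions \ref{c1} and \ref{c3} we have $k_d\ge0$, and a.s.
\[
y[n,d]\to0,\qquad\sum_{n\le i<\theta n}y[i,d]\to t_d\log\theta\quad(\theta>1).
\]
Almost surely on {\rm(R)}, $\sum_{i<n}y[i,d]s_i=(t_d/\al+o(1))s_n$.
\end{lemma}

\begin{lemma}\label{l2}
Under Conditions \ref{c1}, \ref{c2}, \ref{c4} and \ref{c5}, $M[n,d]=o(s_n)$ a.s.
\end{lemma}

\begin{lemma}\label{l3}
Let $\al,\beta>0$, let $(t_d)$ be any nonnegative sequence with $t_d\sim\al d/\beta$, and let $(q_d)$ be a probability distribution. Define $(x_d)$ by \eqref{rec}. Let $d_0\ge m$ be minimal with $t_d>0$ for all $d\ge d_0$, and put
\[
a_d=\prod_{j=d_0}^{d-1}\Bigl(1+\frac\al{t_j}\Bigr),\qquad w_d=\sum_{i=d_0}^da_iq_i.
\]
Then $(a_d)$ is regularly varying with exponent $\beta$, and
\[
\kappa_d=\frac{w_d}{a_{d+1}}\quad(d\ge d_0),\qquad x_d=(\beta+o(1))\frac{\kappa_d}d.
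\]
If $(\bar q_d)$ is regularly varying with exponent $-\sigma<0$, then $\kappa_d\sim\frac\sigma{\beta-\sigma}\bar q_d$ for $\sigma<\beta$, while $(w_d)$ is slowly varying for $\sigma\ge\beta$.
\end{lemma}

Note that $f_n=o(s_n)$ implies $\|f\|_n=o(s_n)$, because $s_n\uparrow\infty$. In the next two proofs we fix an outcome for which the conclusions of Lemmas \ref{l1} and \ref{l2} hold.

\begin{proof}[Proof of Theorem \ref{t1}]
a) Define $x_d$ by \eqref{rec}, and apply Proposition \ref{p3} to $e[n,d]=X^*[n,d]-x_ds_n$. By \eqref{bal}, (Q), Lemma \ref{l1} and \eqref{flux},
\[
R[n,d]=\Bigl(\kappa_d-\frac{t_dx_d}\al+o(1)\Bigr)s_n-M[n,d]=o(s_n)-M[n,d].
\]
Therefore
\begin{equation}\label{stab}
|X^*[n,d]-x_ds_n|\le4\sum_{j=m}^d\|M[\cdot,j]\|_n+o(s_n).
\end{equation}
Up to here Condition \ref{c5} has not been used. Lemma \ref{l2} completes the proof of a).

b) By (L) and Lemma \ref{l1}, the left-hand side of \eqref{bal}, divided by $s_n$, tends to $\sum_{j=m}^dx_j+t_dx_d/\al$. So the limits $q_d$ exist, and $\sum_{j=m}^dx_j\le\sum_{j=m}^dq_j\le1$. This gives (Q).

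c) Choose $d$ with $t_dx_d>0$, and put $\Gamma_n=\sum_{i<n}y[i,d]s_i$. By Lemma \ref{l1}, $\Gamma_n\to\infty$, hence $\sum_{i<n}y[i,d]X^*[i,d]\sim x_d\Gamma_n$. Now \eqref{bal} shows that $\Gamma_n/s_n$ has a finite limit $g\ge0$. For $\theta>1$ and large $n$,
\[
\frac{\Gamma_{[\theta n]}}{\Gamma_n}=\prod_{n\le i<[\theta n]}\Bigl(1+y[i,d]\frac{s_i}{\Gamma_i}\Bigr).
\]
If $g=0$, then Lemma \ref{l1} gives $\liminf\Gamma_{2n}/\Gamma_n\ge2^{Ct_d}$ for every $C$. This is impossible, as $\Gamma_n=O(n^2)$. Hence $g>0$, and the product tends to $\theta^{t_d/g}$. So $s_n\sim\Gamma_n/g$ is regularly varying with exponent $t_d/g>0$.
\end{proof}

\begin{remark}
Condition \ref{c3} is necessary in the same sense. Assume the other four conditions, and {\rm(Q)}, {\rm(R)}, {\rm(L)} with all $x_d>0$. By \eqref{bal} and Lemma \ref{l2}, $\sum_{i<n}y[i,d]X^*[i,d]=(\kappa_d+o(1))s_n$. Proposition \ref{p2} with $u_n=X[n,d]/X^*[n,d]$ shows that $\frac1n\sum_{i<n}Y[i,d]$ converges. By \eqref{glob} the limits $p_d$ exist.
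\end{remark}

\begin{proof}[Proof of Theorem \ref{t2}]
With the outcome fixed, consider an auxiliary Markov chain that moves from $d$ to $d+1$ between times $n$ and $n+1$ with probability $y[n,d]$, and otherwise stays at $d$. Let $\Pi_{i,n}(j,d)$ be its transition probabilities, set to $0$ for $j<m$. The sums
\[
\widehat X[n,d]=\sum_{v\in S_n\setminus S_0}\Pi_{\tau_v,n}(D_v,d)
\]
satisfy \eqref{bal} with $M[n,d]$ deleted. Proposition \ref{p3} and Lemma \ref{l2} give $X^*[n,d]-\widehat X[n,d]=o(s_n)$.

Start the chain from $j\le d$ at time $i$, and let $T_l$ be the first time it exceeds $l$. By Lemma \ref{l1}, the probability of $T_j>\theta i$ tends to $\theta^{-t_j}$ as $i\to\infty$, for every $\theta>1$. Later states are entered after time $i$. So by the Markov property the variables
\[
\log(T_j/i),\ \log(T_{j+1}/T_j),\ \dots,\ \log(T_d/T_{d-1})
\]
converge jointly in distribution to independent exponential variables with rates $t_j,\dots,t_d$. The sum of these has a continuous distribution function, so the distribution function of $\log(T_d/i)$ converges uniformly. Taking differences in $d$ we get
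\[
\sup_{n\ge i}\bigl|\Pi_{i,n}(j,d)-P_{\log(n/i)}(j,d)\bigr|\to0\qquad(i\to\infty).
\]
Only finitely many vertices are selected before any fixed time, so \eqref{track} follows.

Let $(s_n)$ be slowly varying and $0<\theta<1$. The vertices with $\tau_v>\theta n$ contribute $o(s_n)$ to \eqref{track}. Each of the others contributes at most $\max_{j\le d}\sup_{u\ge\log(1/\theta)}P_u(j,d)$, which tends to $0$ as $\theta\to0$. So $X^*[n,d]=o(s_n)$. Regular variation with $\al>0$ is covered by Theorem \ref{t1}a).

Conversely, let (Q) hold and let all the limits exist. If one of them is positive, then the proof of Theorem \ref{t1}c), which did not use $\sum x_d=1$, gives (R). If all vanish, choose $d$ with $q_d>0$. Since $P_u(d,d)=e^{-t_du}$, \eqref{track} gives
\[
X^*[n,d]\ge2^{-t_d}q_d(s_n-s_{[n/2]})+o(s_n).
\]
Thus $s_{[n/2]}/s_n\to1$, and by monotonicity $(s_n)$ is slowly varying.
\end{proof}

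\begin{proof}[Proof of Theorem \ref{t3}]
Assume \eqref{neg}. Fix $d$ and put $\Delta_i=M[i+1,d]-M[i,d]$, so that $|\Delta_i|\le s_i$. By Lemma \ref{l1},
\begin{equation}\label{var}
\sum_{i<n}|\Delta_i|\le(1+t_d/\al+o(1))s_n\quad\text{a.s.},
\end{equation}
and $\max_{i<n}|\Delta_i|/s_n\to0$ in probability. Hence $\sum_{i<n}\Delta_i^2/s_n^2\to0$ in probability.

Fix $0<\theta<1$ and let $n'=[\theta n]$. Then $s_n/s_{n'}\to\theta^{-\al}\le1/\theta$. Stop the martingale $(M[i,d]-M[n',d])/s_{n'}$, $n'\le i\le n$, at the first $i$ for which
\[
s_i>2s_{n'}/\theta\quad\text{or}\quad\sum_{n'\le k<i}\Delta_k^2>s_{n'}^2.
\]
The probability that there is such an $i$ tends to $0$. The sum of the squared increments of the stopped martingale is at most $1+4/\theta^2$. It tends to $0$ in probability, hence also in mean. By Doob's inequality,
\[
\max_{n'\le i\le n}|M[i,d]-M[n',d]|/s_n\to0\quad\text{in probability}.
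\]
By \eqref{var}, $\limsup\|M[\cdot,d]\|_{n'}/s_n\le(1+t_d/\al)\theta^\al$ a.s. Letting $\theta\to0$, we see that $\|M[\cdot,d]\|_n/s_n\to0$ in probability. Now \eqref{stab} gives convergence to the solution of \eqref{rec}.

Conversely, suppose that all the ratios converge in probability. Put $F_n=\sum_{i<n}Y^*[i,d]$. By \eqref{bal0}, $F_n/s_n$ converges in probability to some $\kappa\in[0,1]$. For every positive integer $J$,
\[
\frac{\max_{i<n}Y^*[i,d]}{s_n}\le\max_{0\le j<J}\frac{F_{[(j+1)n/J]}-F_{[jn/J]}}{s_n}.
\]
The right-hand side tends in probability to $\kappa J^{-\al}\max_j((j+1)^\al-j^\al)\le J^{-\al}$. Letting $J\to\infty$ gives \eqref{neg}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t4}]
In b), Condition \ref{c5}a) holds. In a), the inequality $\sum_{n\ge1}\min(1,a^2/n^2)\le2a$ gives
\begin{equation}\label{mom}
E\sum_{n\ge1}\min\bigl(1,(Y[n,d]/n^\al)^{2/\al}\bigr)\le2EZ^{1/\al}<\infty.
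\end{equation}
As $\xi[n,d]=O(Y[n,d]/n^\al)$, Condition \ref{c5}b) holds. In both cases Theorem \ref{t1} applies. Necessity is proved in Section \ref{s61}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
We have $\gamma>1$ and $\bar c_d/c_d\sim d/(\gamma-1)$. So $\bar p_d/\bar c_d\to\rho$ implies $t_d/d\to(1-\rho)/(\gamma-1)$. If $\rho<1$, then Lemma \ref{l3} applies with the stated $\beta$. The assumption on $q_i$ makes $w_d$ eventually positive, and
\begin{equation}\label{xd}
x_d\sim\frac{\beta w_d}{d\,a_d}.
\end{equation}

a) Assume (i). Then $\rho=0$ and $\beta=\al(\gamma-1)$. By Proposition \ref{p4} applied to $(c_d)$ and $(p_d)$, the sequence $\sum_{j=d_0}^d1/t_j-(\gamma-1)\log d$ converges. Since $\sum_{j\ge d_0}t_j^{-2}<\infty$, we get $a_d\sim Ad^\beta$ with $0<A<\infty$. By \eqref{xd}, (iii) holds if and only if $(w_d)$ is bounded, and this is (ii).

Assume now (ii) and (iii). For large $d$, \eqref{flux} gives $\bar x_d>\bar q_d$ and
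\[
\frac{x_d}{\bar x_d-\bar q_d}=\al\,\frac{c_d}{\bar c_d-\bar p_d}.
\]
Apply Proposition \ref{p4} first to $(x_d)$ and $(q_d)$ with $g=\al(\gamma-1)$, then to $(c_d)$ and $(p_d)$ with $g=\gamma-1$. We obtain (i).

b) Under the moment assumption $(w_d)$ has a finite positive limit. Both claims therefore follow from \eqref{xd} and Lemma \ref{l3}.

c) Here $t_d=o(d)$. Fix any $\beta>\sigma$. By \eqref{sol}, $\kappa_d$ does not decrease if every $t_j$ is replaced with $\max(t_j,\al(j+1)/\beta)$. So Lemma \ref{l3} gives $\limsup\kappa_d/\bar q_d\le\sigma/(\beta-\sigma)$. Letting $\beta\to\infty$, we get $\bar x_d-\bar q_d=\kappa_d=o(\bar q_d)$.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{l1}]
By \eqref{glob}, $B_n=\sum_{i<n}Y[i,d]=k_dn+o(n)$. Hence $k_d\ge0$ and $Y[n,d]=o(n)$, so $y[n,d]\to0$. With $n'=\lceil\theta n\rceil$, summation by parts gives
\[
\sum_{n\le i<n'}\frac{Y[i,d]}i=\frac{B_{n'}}{n'}-\frac{B_n}n+\sum_{n\le i<n'}\frac{B_{i+1}}{i(i+1)}\to k_d\log\theta.
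\]
Together with $X[i,d]\sim c_di$ this proves the second limit. For the last claim use Proposition \ref{p2} with $b_i=Y[i,d]$, $u_i=s_i/X[i,d]$, $\mu=1$ and $\delta=\al-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Put $\eta_i=Y^*[i,d]$ and $\eta_i'=y[i,d]X^*[i,d]$, with partial sums $B_n\le s_n$ and $B'_n$. Both variables lie in $[0,s_i]$, and both are $O(\xi[i,d]s_i)$. By Condition \ref{c2} their conditional expectations have the same partial sums $A_n$.

Under Condition \ref{c5}a) or b), Proposition \ref{p1} applies to both sequences. For the first it gives $A_n=O(s_n)$ and $B_n-A_n=o(s_n)$. For the second it then gives $B_n'-A_n=o(s_n)$. Hence $M[n,d]=B_n-B_n'=o(s_n)$.

Under Condition \ref{c5}c), let $\mathcal G_i$ be generated by $\F_i$ and $Y[i,d]$. Given $\mathcal G_i$, the variable $\eta_i$ is hypergeometric with mean $\eta_i'$ and variance at most $\eta_i'$. So $M[n,d]$ is a $(\mathcal G_n)$-martingale whose increasing process is at most $B_n'$. Therefore $M[n,d]=o(B_n')+O(1)$. As $B'_n\le s_n+|M[n,d]|$, the claim follows.
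\end{proof}

\section{Graph models}

The following lemma will be used to verify Condition \ref{c1}.

\begin{lemma}\label{l4}
Suppose Condition \ref{c3} holds and, a.s.\ for every $d$,
\[
\sum_{i<n}Y[i,d]=\sum_{i<n}h[i,d]X[i,d]+o(n),
\]
where $0\le h[n,d]\le1$ and $nh[n,d]$ tends to a constant $\lambda_d$. Then $X[n,d]/n\to c_d$ a.s., where $(c_d)$ is the solution of $\lambda_dc_d=\sum_{j=m}^d(p_j-c_j)$, $d\ge m$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{p3} with $h$ in place of $y$ and $e[n,d]=X[n,d]-c_dn$. By \eqref{glob}, $R[n,d]=o(n)$.
\end{proof}

Below, $T_n$ denotes the sum of the degrees in $G_n$.

\subsection{Preferential attachment with bursts}\label{s61}

We prove necessity in Theorem \ref{t4}. Let $G_0$ be a path with two edges, $S_0=\emptyset$ and $m=1$. Select $v_n$ at its birth if $[n^\al]>[(n-1)^\al]$. Then $s_n=[n^\al]$ for $n\ge1$. Let $\Lambda_n$ be the set of selected vertices of degree $1$, and $\ell_n=|\Lambda_n|$. The parameters of the model are numbers $\pi_n\in[0,1]$ and integers $b_n\ge1$. Put $b_n'=\min(b_n,\ell_n)$.

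Given $G_n$, draw a vertex $u_n$ with probability proportional to its degree. If $u_n\notin\Lambda_n$, join $v_{n+1}$ to $u_n$. If $u_n\in\Lambda_n$, join $v_{n+1}$
\begin{itemize}
\item to $u_n$, with probability $1-\pi_n$;
\item to a uniformly chosen $b_n'$-element subset of $\Lambda_n$, with probability $\pi_n/b_n'$ (we call this a \emph{burst} at $n$);
\item to a uniformly chosen vertex of maximal degree, otherwise.
\end{itemize}
A vertex of $\Lambda_n$ receives an edge with conditional probability
\[
\frac{1-\pi_n}{T_n}+\frac{\ell_n}{T_n}\cdot\frac{\pi_n}{b_n'}\cdot\frac{b_n'}{\ell_n}=\frac1{T_n},
\]
just like any other vertex of degree $1$. The maximal degree is at least $2$, and vertices of equal degree $d\ge2$ are treated symmetrically. So Condition \ref{c2} holds.

Let $U_n=\ind\{u_n\in\Lambda_n\}\deg_{n+1}(v_{n+1})$. Since $T_n\ge2n$, we have $E(U_n\mid\F_n)\le2\ell_n/T_n\le n^{\al-1}$. Thus $\sum U_n/n<\infty$ a.s., and $\sum_{i<n}U_i=o(n)$. It follows that $p_1=1$ and $T_n\sim2n$. Using also the strong law for martingales with bounded increments,
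\[
\sum_{i<n}Y[i,d]=\sum_{i<n}\ind\{\deg_i(u_i)=d\}+o(n)=\sum_{i<n}\frac{d}{T_i}X[i,d]+o(n).
\]
Lemma \ref{l4} with $h[n,d]=\min(1,d/T_n)$ gives Condition \ref{c1}, with
\[
c_d=\frac4{d(d+1)(d+2)},\qquad t_d=\frac d2.
\]
The conditional probability of $\deg_{n+1}(v_{n+1})\ne1$ tends to $0$. So (Q) holds with $q_1=1$ by L\'evy's lemma, and the model belongs to $\mathcal M_\al$.

Suppose that (L) holds a.s. Then Theorem \ref{t3} and \eqref{bal0} give, a.s.,
\begin{equation}\label{contra}
\ell_n\sim\frac{2\al}{2\al+1}\,n^\al,\qquad\sum_{i<n}Y^*[i,1]\sim\frac{n^\al}{2\al+1}.
\end{equation}
We choose the parameters so as to contradict this.

a) Let $EZ^{1/\al}=\infty$. Put $z_n=\Prob(Z\ge s_n)$, $b_n=s_n$ and $\pi_n=\min(1,nz_n)$. A value $Y[n,d]\ge2$ requires a burst and is at most $s_n$. When $\ell_n\ge1$, a burst has conditional probability $\pi_n/T_n\le z_n$. As $Z\ge1$, the required domination holds.

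The sequence $(z_n)$ is nonincreasing, and $\sum z_n\ge\sum\Prob(Z^{1/\al}\ge n)=\infty$. The terms of a convergent series with nonincreasing nonnegative terms are $o(1/n)$. Hence $\sum\pi_n/n=\sum\min(1/n,z_n)=\infty$, for otherwise the minimum would eventually be $z_n$. By \eqref{contra}, $\ell_n\ge1$ eventually, so L\'evy's lemma gives infinitely many bursts. After each of them $\ell_{n+1}\le1$. This contradicts \eqref{contra}.

b) Let $\limsup\e_n\log\log n>\delta$, where $0<\delta<1$. Put $\pi_n=1$ and $b_n=\lceil\e_ns_n\rceil$. Then $\xi[n,d]\le2b_n/s_n=O(\e_n)$. A burst at $n$ has conditional probability at most $1/(2n\e_n)$, which tends to $0$.

Let $H_j$ be the event that there is no burst at any $n$ with $2^j\le n<(1+\delta)2^j$. Then $H_j\in\F_{2^{j+1}}$, and for large $j$
\[
\Prob(H_j\mid\F_{2^j})\ge\Bigl(1-\frac1{2^{j+1}\e_{2^{j+1}}}\Bigr)^{\delta2^j+1}\ge\exp(-\delta/\e_{2^{j+1}}).
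\]
The numbers $\exp(-\delta/\e_{2^j})$ are nonincreasing. They exceed $1/j$ infinitely often, because for large $j$ and $2^j\le n<2^{j+1}$ we have $\e_{2^j}\log j\ge\e_n\log\log n$. So their sum diverges, and infinitely many $H_j$ occur a.s. On $H_j$ we have $Y^*[n,1]=0$ for all $2^j\le n<(1+\delta)2^j$. This contradicts the second relation in \eqref{contra}, and Theorem \ref{t4} is proved.\qed

\medskip
If $\e_n\to0$, for instance if $\e_n=1/\log\log(n+16)$, then the last model satisfies \eqref{neg}. So its local degree distribution converges in probability, but not almost surely.

\subsection{Heavy tailed initial degrees}

We show that $\rho>0$ does occur in Theorem \ref{t5}, using a relative of the model in \cite{DEHH}. Let $W,W_1,W_2,\dots$ be i.i.d.\ nonnegative integer valued variables with mean $\mu$. Suppose $\Prob(W=0)>0$ and $\Prob(W=d)\sim K'd^{-\gamma}$, where $K'>0$ and $2<\gamma<3+2\mu$.

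Start from one edge. Given $G_n$, draw one vertex with probability proportional to its degree. Independently, draw a uniform subset of $V_n$ of size $\min(W_{n+1},|V_n|)$. Join $v_{n+1}$ to every vertex drawn. Conditions \ref{c2} and \ref{c5}c) hold by symmetry.

Since $W_n=o(n)$ a.s., the degree of $v_{n+1}$ is eventually $W_{n+1}+1$, or $W_{n+1}$ if the first vertex lies in the subset. The latter has conditional probability at most $\mu/n$. Hence $p_d=\Prob(W=d-1)$ and $T_n\sim\beta_0n$, where $\beta_0=2+2\mu$. The attachment probability $h[n,d]$ of a vertex of degree $d$ satisfies $nh[n,d]\to\mu+d/\beta_0$.

As $Y[n,d]\le W_{n+1}+1$, estimate \eqref{mom} holds with $\al=1$ and $Z=W+1$. So Proposition \ref{p1}b), with $|V_n|$ in place of $s_n$, verifies the hypothesis of Lemma \ref{l4}. The limits $c_d$ solve \eqref{rec} with $\al=1$, $q_d=p_d$ and $t_d=\mu+d/\beta_0$, so they are positive. Lemma \ref{l3} with $\sigma=\gamma-1<\beta_0$ shows that they sum to $1$, and that
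\[
c_d\sim Kd^{-\gamma},\qquad\rho=1-\frac{\gamma-1}{\beta_0}>0.
\]

Fix $0<\al\le1$. Select $v_n$ if it is born with degree $1$ and $|S_{n-1}|<n^\al$. Births with degree $1$ have positive density, so $s_n\sim n^\al$ for $\al<1$, and $s_n\sim p_1n$ for $\al=1$. Also $q_1=1$. By Theorems \ref{t1} and \ref{t5}b), the local degree distribution exists a.s., and its characteristic exponent is
\[
1+2\al(1+\mu)>\al(\gamma-1)+1.
\]
For $\al$ close to $1$ it is larger than $\gamma$.

\section{Conclusions}

Under Conditions \ref{c1}--\ref{c5}, regular growth of the selected set, convergence of the degree distribution at selection, and existence of the local degree distribution are tied together: outside a degenerate case, any two imply the third. For exchangeable attachment rules this needs no tail assumption of any kind.

For other rules, \eqref{neg} is the exact criterion for convergence in probability. We do not claim that Condition \ref{c5} is necessary for almost sure convergence in each individual model. By Theorem \ref{t4}, however, neither the moment bound nor the pathwise bound that it yields can be weakened. Finally, the local exponent is determined by $\al$ and $\gamma$ when the initial degrees have light enough tails, but in general it depends on those tails too.

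\begin{thebibliography}{99}
\bibitem{F} D. Freedman, Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product, \emph{Ann. Probab.} 1 (1973), 910--925.
\end{thebibliography}

\end{document}
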